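\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks]{hyperref}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\coker}{coker}
\newcommand{\dual}{\mathrm{dual}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\htimes}{\mathbin{\overline{\wedge}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
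\newcommand{\bG}{\mathbb{G}}

\title{A Lefschetz theorem for the $\Sp_{k,n}$-local stable homotopy category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The $K(n)$-local category has many dualizable objects whose Morava modules do not come from $BP_*BP$-comodules, such as the determinant sphere. We show that none of these extends to heights $n-1$ and $n-2$. More precisely, for every prime and every $k\le n-2$, the Morava module of a dualizable $K(k)\vee\cdots\vee K(n)$-local spectrum comes from a finitely presented $BP_*BP$-comodule, and so has a Landweber filtration. This is a Grothendieck existence theorem for the moduli of formal groups, completed along three adjacent heights. It follows that every dualizable object is a finite cell complex up to bounded $p$-torsion, and that for $k=1$ the dualizable objects are generated by the unit. We also identify the Picard groups of $\Sp_{0,n}$ and $\Sp_{1,n}$ for $n\ge 3$, and answer a question of Heard on Gross--Hopkins duality when $k\le n-2$.
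\end{abstract}
\maketitle

\section{Introduction}

Hovey and Strickland \cite{HS99} found a sharp contrast between the $E(n)$-local and the $K(n)$-local categories. A dualizable $E(n)$-local spectrum lies in the thick subcategory generated by the unit, and its $E$-homology is built from finitely many suspensions of the comodules $E_*/I_h$. Neither statement survives $K(n)$-localization. There one meets the $p$-adic spheres of Hopkins, Mahowald and Sadofsky \cite{HMS94}, the determinant sphere, and, already at height one, dualizable objects that cannot be built from invertible ones \cite[Section 15]{HS99}.

The categories $\Sp_{k,n}$ of $K(k)\vee\cdots\vee K(n)$-local spectra interpolate between the two. Heard \cite{Hea23} proved that $X\in\Sp_{k,n}$ is dualizable exactly when its Morava module
\[
(E_{k,n})^\vee_*X=\pi_*L_{k,n}(E_n\wedge X)
\]
is finitely generated. This leaves open which modules occur. The unit of $\Sp_{k,n}$ is not compact once $k>0$, so one might expect the $K(n)$-local behaviour to persist.

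Much has since been learned about the $K(n)$-local end. Barthel, Schlank, Stapleton and Weinstein have computed its algebraic Picard group \cite{BSSW}. Chai's conjecture on invariant ideals \cite{Cha96} has been proved in \cite{Ope26a,Ma26}, and with it, by \cite{BHN22}, the Hovey--Strickland conjecture on thick tensor-ideals. Those results classify line bundles and supports. In this paper we describe the modules themselves, of any rank, when at least three heights are present. They behave as in the $E(n)$-local category.

\subsection{Contents of the paper}
Write $E=E_n$. In Section \ref{sec:modules} we introduce the category $\cM_k$ of finitely generated $E_*$-modules with a coaction of the $I_k$-adic completion of $E_*E$. Thus $\cM_0$ consists of ordinary comodules, $\cM_n$ of the usual Morava modules, and $\cM_k$ receives the Morava modules of dualizable objects of $\Sp_{k,n}$. Geometrically, $\cM_k$ is the category of coherent sheaves on the completion of the moduli stack of formal groups of height $\le n$ along the locus of height $\ge k$. Our main result is proved in Section \ref{sec:alg}.

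\begin{thm}\label{thm:main}
Let $p$ be any prime and let $1\le k\le n-2$.
\begin{enumerate}
\item Every $M\in\cM_k$ is isomorphic to $E_*\otimes_{BP_*}T$ for a finitely presented $BP_*BP$-comodule $T$. In particular, $M$ has a finite filtration in $\cM_k$ with quotients $\Sigma^tE_*/I_h$, where $0\le h\le n$.
\item For $N,N'\in\cM_0$ we have $\Hom_{\cM_0}(N,N')\otimes\bZ_p\cong\Hom_{\cM_k}(N,N')$.
\end{enumerate}
Moreover, the functors $\cM_1\to\cM_2\to\cdots\to\cM_{n-2}$ are equivalences.
\end{thm}

So a Morava module at height $n$ comes from a finitely presented $BP_*BP$-comodule if and only if it extends two heights down.

The model is Grothendieck's effective Lefschetz theorem, which algebraizes formal vector bundles along a complete intersection of dimension at least two in projective space \cite[Expos\'e XII]{SGA2}. We follow its plan of adding one equation at a time and bounding obstructions in $H^1$. The classical proof ends with an ascending chain argument. This is not available over $BP_*$, where obstructions could keep appearing at higher and higher heights. We replace it by a count: all the obstructions together grow no faster than finitely many copies of $BP_*/I_{n+1}$, which is too slowly to account for even one copy of $BP_*/I_n$. Chai's conjecture is used to control supports.

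In Section \ref{sec:dual} we return to spectra. Let $\unit=L_{k,n}S^0$.

\begin{thm}\label{thm:spectra}
Let $1\le k\le n-2$ and let $X\in\Sp_{k,n}$ be dualizable.
\begin{enumerate}
\item There is a map $Z\to X$ with $Z\in\Thick(\unit)$ whose cofiber is killed by a power of $p$.
\item If $k=1$, then $X\in\Thick(\unit)$. That is, $\Sp_{1,n}^{\dual}=\Thick(L_{1,n}S^0)$ for all $n\ge3$ and all primes.
\item Suppose $2p-2>n^2+n$. Then each $\pi_iX$ is a finitely generated $\bZ_p$-module. If the Morava module of $X$ is sparse (Definition \ref{defn:sparse}), then $X\in\Thick(\unit)$.
\end{enumerate}
\end{thm}

The finite generation statement also uses the results of \cite{Ope26b,Ope26c} on the sphere. In Section \ref{sec:pic} we apply the above to the Picard groups $\Pic_{k,n}$, and to Heard's question of when the Brown--Comenetz dual $I_{k,n}$ is dualizable \cite[Section 7]{Hea23}.

\begin{thm}\label{thm:pic}
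Let $p$ be any prime and let $1\le k\le n-2$.
\begin{enumerate}
\item Every invertible object of $\Sp_{k,n}$ has the Morava module of a sphere.
\item The map $\Pic_{0,n}\to\Pic_{1,n}$ is an isomorphism.
\item The spectrum $I_{k,n}$ is not dualizable.
\end{enumerate}
\end{thm}

\subsection*{The case $k=n-1$}
Theorem \ref{thm:main} is false for $k=n$. We do not settle the remaining case $k=n-1$. It corresponds to a curve in projective space, where the classical theorem fails, and our method does not apply to it. Nor do we claim that Theorem \ref{thm:spectra}(2) holds for $k\ge2$.

\subsection*{Conventions and notation}
Modules and comodules are graded, maps have degree zero, and limits are taken degreewise. We write $v_0=p$ and $I_h=(v_0,\dots,v_{h-1})$, so that $I_0=0$. The extended Morava stabilizer group is $\bG_n$, and the monoidal product of $\Sp_{k,n}$ is $\htimes$.

\section{Morava modules}\label{sec:modules}

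\subsection{Completed comodules}
The ring $E_*E$ is flat over $E_*$ through either unit, and its tensor powers are flat through each of their units. Recall that over a noetherian ring the $I$-adic completion $F^\wedge$ of a flat module $F$ is flat, and that $F^\wedge\otimes M\cong(F\otimes M)^\wedge$ for finitely generated $M$.

\begin{defn}
For $0\le k\le n$, let $\cM_k$ be the category of finitely generated $E_*$-modules $M$ with a counital and coassociative coaction $M\to(E_*E)^\wedge_{I_k}\otimes_{E_*}M$. Equivalently, we are given compatible $E_*E$-comodule structures on the quotients $M/I_k^rM$. For an invariant ideal $J$, let $\cM_k(J)$ be the full subcategory of objects killed by $J$.
\end{defn}

\begin{rem}
A coaction is an isomorphism between the two base changes of $M$ that satisfies a cocycle condition. By flatness, $\cM_k$ is an abelian category in which kernels, cokernels, $\otimes_{E_*}$ and $\Hom_{E_*}$ are formed on underlying modules. There are functors $\cM_0\to\cM_1\to\cdots\to\cM_n$, each of which is the identity on underlying modules. If $J$ contains a power of $I_k$, then $\cM_0(J)=\cM_k(J)$.
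\end{rem}

\begin{defn}
An object of $\cM_k$ is \emph{algebraic} if it is in the essential image of $\cM_0$.
\end{defn}

\begin{lem}\label{lem:morava}
If $X\in\Sp_{k,n}$ is dualizable, then $(E_{k,n})^\vee_*X$ is naturally an object of $\cM_k$.
\end{lem}
\begin{proof}
By \cite[Section 5.1]{Hea23}, $E\htimes X$ is a compact $E$-module and its homotopy $M$ is finitely generated. Hence $E^{\htimes(s+1)}\htimes X\simeq E^{\htimes(s+1)}\wedge_E(E\htimes X)$. The homotopy of $E^{\htimes(s+1)}$ is the $I_k$-adic completion of $(E_*E)^{\otimes s}$ \cite[Section 4.3]{Hea23}, which is flat over $E_*$. The homotopy of the cosimplicial object $E^{\htimes(\bullet+1)}\htimes X$ is therefore the completed cobar complex of a coaction on $M$.
\end{proof}

\subsection{Invariant ideals}
Since $(E_*E)^\wedge_{I_n}$ is the ring of continuous functions $\bG_n\to E_*$, every object of $\cM_k$ has a semilinear action of $\bG_n$. We use the following form of Chai's conjecture.

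\begin{thm}[{\cite{Ope26a,Ma26}}]\label{thm:chai}
The proper radical ideals of $E_0$ that are stable under $\bG_n$ are $I_0,\dots,I_n$.
\end{thm}

\begin{cor}\label{cor:support}
Let $j<n$, and let $M$ be a finitely generated $E_*$-module with a semilinear $\bG_n$-action. If $M$ is killed by a power of $I_j$ and its localization at $I_j$ is zero, then $M$ is killed by a power of $I_{j+1}$.
\end{cor}
\begin{proof}
The radical of the annihilator of $M$ is $\bG_n$-stable and strictly contains $I_j$.
\end{proof}

\subsection{Comodules over $BP_*BP$}
Let $\Phi=E_*\otimes_{BP_*}(-)$, an exact functor from $BP_*BP$-comodules to $E_*E$-comodules. We call a $BP_*BP$-comodule \emph{finite free} if it is so as a $BP_*$-module. The next proposition collects results from \cite{HS05a,HS05b}, together with the fact that finite free comodules generate \cite[Section 1.4]{Hov04}.

\begin{prop}[Hovey--Strickland, Hovey]\label{prop:HS}\hfill
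\begin{enumerate}
\item The functor $\Phi$ has a right adjoint $H^0$, and the counit $\Phi H^0\to\mathrm{id}$ is an isomorphism.
\item Each $N\in\cM_0$ is a quotient of $\Phi P$ for some finite free $P$, and has a finite filtration with quotients $\Sigma^tE_*/I_h$, where $0\le h\le n$.
\item The right derived functors $H^s$ of $H^0$ are given on $\Phi T$ by the \v{C}ech cohomology of $T$ with respect to $v_0,\dots,v_n$. In particular, for $s>0$ every element of $H^s(N)$ is killed by a power of $I_{n+1}$.
\end{enumerate}
\end{prop}

\begin{defn}
An ideal $J\subset BP_*$ is \emph{admissible of length $j$} if $J=(v_0^{a_0},\dots,v_{j-1}^{a_{j-1}})$, where each generator is primitive modulo the preceding ones.
\end{defn}

For such a $J$, the element $v_j^{p^a}$ is primitive modulo $J$ when $a$ is large. If $P$ is finite free, then $v_j,\dots,v_n$ is a regular sequence on $P/J$, and Proposition \ref{prop:HS}(3) gives
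\begin{equation}\label{eq:depth}
H^0(\Phi(P/J))=P/J\quad\text{if }j\le n-1,\qquad H^1(\Phi(P/J))=0\quad\text{if }j\le n-2.
\end{equation}
It also gives $H^0(E_*/I_n)=v_n^{-1}BP_*/I_n$.

\section{The algebraization theorem}\label{sec:alg}

\subsection{Adding one equation}
Until Section \ref{sec:proof} we fix an admissible ideal $J$ of length $j\le n-3$, and a positive power $x$ of $v_j$ that is primitive modulo $J$. We are free to replace $x$ by a power. Our aim is to compare $\cM_0(J)$ with $\cM_{j+1}(J)$.

If $M\in\cM_{j+1}(J)$, then each $M/x^mM$ lies in $\cM_0$, and maps between such quotients are maps in $\cM_0$. The ring $R=E_*/J$ is a complete intersection with unique minimal prime $I_j$. We write $M^*=\Hom_R(M,R)$, and call a map an \emph{isogeny} if its kernel and cokernel are killed by a power of $x$.

\begin{lem}\label{lem:double}
For $M\in\cM_{j+1}(J)$, the map $M\to M^{**}$ is an isogeny, and $\Ext^1_R(M,R)$ is killed by a power of $x$.
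\end{lem}
\begin{proof}
The localization of $R$ at $I_j$ is Artinian and Gorenstein. Over it, $\Ext^1(-,R)$ vanishes and finitely generated modules are reflexive. Now apply Corollary \ref{cor:support}.
\end{proof}

\begin{lem}\label{lem:isogeny}
If $f\colon M\to M'$ is an isogeny in $\cM_{j+1}(J)$ and $M'$ is algebraic, then so is $M$.
\end{lem}
\begin{proof}
For large $m$ the submodule $x^mM$ has no $x$-torsion, and so meets $\ker f$ trivially. Then $M$ is the pullback of
\[
M/x^mM\longrightarrow M'/f(x^mM)\longleftarrow M'.
\]
The first two objects are killed by a power of $x$, so this diagram comes from $\cM_0$.
\end{proof}

\begin{prop}\label{prop:hom}
For $N,N'\in\cM_0(J)$ we have $\Hom_{\cM_0}(N,N')\otimes\bZ_p\cong\Hom_{\cM_{j+1}}(N,N')$.
\end{prop}
\begin{proof}
Write $\Prim$ for the primitives of degree zero. By considering $L=\Hom_{E_*}(N,N')$, it is enough to show that
\[
\alpha_L\colon\Prim(L)\otimes\bZ_p\longrightarrow\Hom_{\cM_{j+1}}(E_*,L)=\varprojlim_m\Prim(L/x^mL)
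\]
is an isomorphism for every $L\in\cM_0(J)$. Both sides are left exact in $L$, and $\alpha_L$ is an isomorphism if $L$ is killed by a power of $x$.

Suppose that $L=\Phi(P/J)$ with $P$ finite free. By \eqref{eq:depth}, $\alpha_L$ is the map
\[
\Prim(P/J)\otimes\bZ_p\longrightarrow\varprojlim_m\Prim(P/(J,x^m)).
\]
Both $P/J$ and $BP_*BP\otimes P/J$ are bounded below and of finite type. On each of them, $x$-adic completion agrees degreewise with $-\otimes\bZ_p$. Indeed, either $x$ is a power of $p$, or $x$ has positive degree and the groups are finite. So $\alpha_L$ is an isomorphism in this case too.

For general $L$, dualize a surjection onto $L^*$ to obtain an embedding $L^{**}\subseteq\Phi(P/J)$. By Lemma \ref{lem:double}, $L$ then embeds in $L/x^mL\oplus\Phi(P/J)$ for large $m$. Embed the cokernel in the same way, and use left exactness.
\end{proof}

\subsection{Counting obstructions}
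For a graded $BP_*$-module $Q$, let $\ell_t(Q)$ be the length over $\bZ_{(p)}$ of the part of $Q$ in degrees $\le t$. Put $b(t)=\ell_t(BP_*/I_{n+1})$.

\begin{defn}
We say that $Q$ is \emph{thin} if there is a positive integer $C$ with $\ell_t(Q)\le C\,b(t+C)$ for all $t$.
\end{defn}

\begin{lem}\label{lem:thin}\hfill
\begin{enumerate}
\item Subquotients of thin modules are thin.
\item The $I_{n+1}$-power torsion submodule of a finitely presented $BP_*$-module is thin.
\item No suspension of $BP_*/I_n$ is thin.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is clear. A finitely presented module is obtained by flat base change from the noetherian ring $\bZ_{(p)}[v_1,\dots,v_a]$ for some $a\ge n$. Its $I_{n+1}$-power torsion is therefore finitely generated, and has a finite filtration by quotients of suspensions of $BP_*/I_{n+1}$. This proves (2).

For (3), we have $\ell_t(\Sigma^sBP_*/I_n)=\sum_{a\ge0}b(t-s-a|v_n|)$. Suppose this is at most $C\,b(t+C)$. Keeping the first $2C$ terms gives
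\[
2\,b(t-s-2C|v_n|)\le b(t+C)
\]
for all $t$. Since $b$ is nondecreasing and $b(0)=1$, it must grow at least exponentially. But $b(t)$ is at most the number of partitions of integers $\le t$, which grows subexponentially.
\end{proof}

The following is the key step.

\begin{prop}\label{prop:sections}
Let $N\in\cM_{j+1}(J)$ and $M=N^*$. There are a finitely generated $BP_*BP$-comodule $T'$, killed by $J$, and a surjection $\Phi T'\to M$ in $\cM_{j+1}$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:double} we may assume that $x$ kills $\Ext^1_R(N,R)$. Put $M_m=M/x^mM\in\cM_0$. Since $x$ is a non-zero-divisor on $R$, it is one on $M$, and there are exact sequences
\begin{equation}\label{eq:ses}
0\longrightarrow\Sigma^{m|x|}M_{m'}\xrightarrow{\ x^m\ }M_{m+m'}\longrightarrow M_m\longrightarrow0.
\end{equation}
We also have exact sequences
\[
0\longrightarrow M_m\longrightarrow\Hom_R(N,R/x^m)\longrightarrow\Ext^1_R(N,R),
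\]
in which we suppress a suspension. The reduction from $m=2$ to $m=1$ induces multiplication by $x$ on the last term, which is zero. So the projection $M_2\to M_1$ factors in $\cM_0$ through
\[
D=\Hom_R(N,R/x^2)=\Hom_{R/x^2}(N/x^2N,R/x^2).
\]

\emph{Step 1: $H^1(D)$ is thin.} By Proposition \ref{prop:HS}(2), the comodule $N/x^2N$ has a presentation by comodules of the form $\Phi(P/(J,x^2))$ with $P$ finite free. Dualizing gives an exact sequence
\[
0\longrightarrow D\longrightarrow\Phi Q_0\longrightarrow\Phi Q_1,
\]
where each $Q_i$ is the reduction of a finite free comodule modulo $(J,x^2)$. This ideal has length $j+1\le n-2$. By \eqref{eq:depth}, the last map comes from a map $\phi\colon Q_0\to Q_1$, and $H^1(\Phi Q_0)=0$. Hence
\[
H^1(D)\cong H^0(\operatorname{im}\Phi\phi)/\phi(Q_0)\subseteq\coker\phi.
\]
The left side is $I_{n+1}$-power torsion and $\coker\phi$ is finitely presented. Now use Lemma \ref{lem:thin}.

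\emph{Step 2: the limit of the sections.} The comodule $M_1$ embeds in the dual of $N/xN$ over $R/x$, and so in some $\Phi(P/(J,x))$. Thus $H^0(M_1)$ is bounded below and finite in each degree. By \eqref{eq:ses}, the $H^0(M_m)$ are finite in each degree, and bounded below uniformly in $m$. Since $BP_*BP$ is free over $BP_*$ with finitely many generators in each degree, $BP_*BP\otimes_{BP_*}(-)$ commutes with their limit. Therefore
\[
T=\varprojlim_mH^0(M_m)
\]
is a $BP_*BP$-comodule, killed by $J$. Let $Z_m$ be the image of $H^0(M_m)\to H^0(M_1)$. By degreewise finiteness, the image of $T\to H^0(M_1)$ is $Z_\infty=\bigcap_mZ_m$.

\emph{Step 3: $H^0(M_1)/Z_\infty$ is thin.} Let
\[
\delta_m\colon H^0(M_m)\longrightarrow\Sigma^{m|x|}H^1(M_1)
\]
be the connecting map of \eqref{eq:ses} with $m'=1$. Write its image as $\Sigma^{m|x|}B_m$, and put $B_0=0$. The kernel of $H^0(M_m)\to H^0(M_1)$ is $x\cdot H^0(M_{m-1})$, and $\delta_m(xs)=\delta_{m-1}(s)$. It follows that $B_{m-1}\subseteq B_m$ and that $\delta_m$ induces an isomorphism
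\[
Z_m/Z_{m+1}\cong\Sigma^{m|x|}(B_m/B_{m-1}).
\]
Let $B_\infty=\bigcup_mB_m$. Since $|x|\ge0$, we obtain
\[
\ell_t(H^0(M_1)/Z_\infty)=\sum_{m\ge1}\ell_{t-m|x|}(B_m/B_{m-1})\le\ell_t(B_\infty).
\]
Each $\delta_m$ factors through the connecting map of \eqref{eq:ses} with $m'=2$. So $B_\infty$ lies in the image of $H^1(M_2)\to H^1(M_1)$, and this map factors through $H^1(D)$. By Step 1, $B_\infty$ is thin, and hence so is $H^0(M_1)/Z_\infty$.

\emph{Step 4: conclusion.} We claim that $\Phi T\to\Phi H^0(M_1)=M_1$ is surjective. If not, its cokernel $\Phi(H^0(M_1)/Z_\infty)$ is a non-zero object of $\cM_0$, and by Proposition \ref{prop:HS}(2) it surjects onto some $\Sigma^sE_*/I_n$. The adjoint map
\[
H^0(M_1)/Z_\infty\longrightarrow\Sigma^sv_n^{-1}BP_*/I_n
\]
is non-zero. Since $BP_*/I_n$ is a domain, the image contains a suspension of $BP_*/I_n$. This contradicts Step 3 and Lemma \ref{lem:thin}.

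The comodule $T$ is the union of its finitely generated subcomodules, so there is one, $T'$, for which $\Phi T'\to M_1$ is surjective. The compatible maps $\Phi T'\to M_m$ define a map $\Phi T'\to\varprojlim_mM_m=M$ in $\cM_{j+1}$. It is surjective by Nakayama's lemma.
\end{proof}

\begin{prop}\label{prop:step}
Every $M\in\cM_{j+1}(J)$ is algebraic. If $j=0$, there is moreover an isogeny from $M$ to a finite sum $\bigoplus_i\Sigma^{t_i}E_*$.
\end{prop}
\begin{proof}
Suppose $j\ge1$. By Proposition \ref{prop:sections} there are surjections $A\to M^*$ and $A'\to M^{**}$ with $A,A'\in\cM_0(J)$. Then $M^{**}$ is the image of a map $A'\to A^*$ in $\cM_{j+1}$. These objects are killed by a power of $p$, so Proposition \ref{prop:hom} says that the map comes from $\cM_0$. Thus $M^{**}$ is algebraic, and so is $M$ by Lemmas \ref{lem:double} and \ref{lem:isogeny}.

Suppose $j=0$, and choose a surjection $\Phi T'\to M^{**}$ as in Proposition \ref{prop:sections}. A rational $BP_*BP$-comodule is generated by its primitives, so the primitives of $M^{**}$ generate it after inverting $p$. A maximal $E_*$-independent set of them gives an injection
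\[
F=\bigoplus_i\Sigma^{t_i}E_*\longrightarrow M^{**}
\]
whose cokernel vanishes at the prime $I_0$. By Corollary \ref{cor:support}, some $p^a$ kills this cokernel. Multiplication by $p^a$ then defines an isogeny $M^{**}\to F$, and Lemmas \ref{lem:double} and \ref{lem:isogeny} finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We show by descending induction on $j$, for $1\le j\le k$, that $\cM_0(J)\to\cM_k(J)$ is an equivalence for every admissible $J$ of length $j$. For $j=k$ there is nothing to prove.

Let $J$ have length $j$ with $0\le j<k$, and choose $x$ as above. Finitely generated $E_*$-modules are $x$-adically complete, and $x\in I_{j+1}$. So for every $i\ge j+1$ we have
\[
\cM_i(J)\simeq\varprojlim_m\cM_i((J,x^m)).
\]
By the inductive hypothesis, the categories on the right for $i=j+1$ and for $i=k$ both agree with $\cM_0((J,x^m))$. Hence $\cM_{j+1}(J)\to\cM_k(J)$ is an equivalence. Since $j\le k-1\le n-3$, Propositions \ref{prop:hom} and \ref{prop:step} apply to $J$. For $j\ge1$ they say that $\cM_0(J)\to\cM_{j+1}(J)$ is an equivalence, which completes the induction.

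For $j=0$ we have shown that $\cM_1\to\cM_k$ is an equivalence. The same two propositions now give (2), and show that every object of $\cM_k$ is algebraic. Finally, an object of $\cM_0$ is the cokernel of a map $\Phi P_1\to\Phi P_0$ with $P_0$ and $P_1$ finite free. This map comes from a map $P_1\to P_0$ by \eqref{eq:depth}, and we take $T$ to be its cokernel. The filtration is that of Proposition \ref{prop:HS}(2). \qed

\begin{cor}\label{cor:rational}
Let $1\le k\le n-2$ and $M\in\cM_k$. There is a map $\bigoplus_{i=1}^r\Sigma^{t_i}E_*\to M$ in $\cM_k$ whose kernel is zero and whose cokernel is killed by a power of $p$. If $M$ is free of rank one, then $M\cong\Sigma^tE_*$ for some $t$.
\end{cor}
\begin{proof}
Proposition \ref{prop:step} gives an isogeny $f\colon M\to F=\bigoplus_i\Sigma^{t_i}E_*$. If $p^a$ kills its kernel and cokernel, then $y\mapsto p^af^{-1}(p^ay)$ is a well-defined isogeny $F\to M$. It is injective because $F$ is torsion-free. If $M$ is free of rank one, this map is multiplication by a divisor of a power of $p$. Since $p$ is prime in $E_0$, that divisor is a unit times $p^c$ for some $c$, and we divide the map by $p^c$.
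\end{proof}

\section{Dualizable objects in $\Sp_{k,n}$}\label{sec:dual}

From now on $1\le k\le n-2$. For $M\in\cM_k$, let $\widehat\Ext{}^{s,t}(M)$ be the cohomology of the completed cobar complex. By flatness, short exact sequences in $\cM_k$ give long exact sequences. The algebra $E$ is descendable in $\Sp_{k,n}$, and for dualizable $X$ with Morava module $M$ there is a spectral sequence
\begin{equation}\label{eq:ss}
E_2^{s,t}=\widehat\Ext{}^{s,t}(M)\Longrightarrow\pi_{t-s}X,\qquad d_r\colon E_r^{s,t}\to E_r^{s+r,t+r-1},
\end{equation}
with a horizontal vanishing line on some finite page \cite[Section 4]{Hea23}.

\begin{lem}\label{lem:weights}
With $t_1,\dots,t_r$ as in Corollary \ref{cor:rational}, the group $\widehat\Ext{}^{s,t}(M)$ is killed by a power of $p$ unless $t=t_i$ for some $i$.
\end{lem}
\begin{proof}
It suffices to treat $M=E_*$ and $t\ne0$. The cobar complex vanishes for odd $t$. The Adams operation $\psi^{1+p}$ is an automorphism of the algebra $E$, so it acts on $E^{\htimes(\bullet+1)}$ by a map that is cosimplicially homotopic to the identity. It acts on $\pi_{2d}$ of each term by $(1+p)^d$. Therefore $(1+p)^d-1$ kills $\widehat\Ext{}^{s,2d}(E_*)$.
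\end{proof}

\subsection{Cell structures}
\begin{proof}[Proof of Theorem \ref{thm:spectra}(1) and (2)]
Let $M$ be the Morava module of $X$. We prove (1) by induction on the integer $r$ of Corollary \ref{cor:rational}, which is the rank of $M$.

If $r=0$, then $M$ is killed by a power of $p$, and so is the compact $E$-module $E\htimes X$. The objects $W$ for which $W\htimes X$ is killed by a power of $p$ form a thick tensor-ideal containing $E$. By descendability it contains $\unit$, so we may take $Z=0$.

If $r>0$, let $t_1$ be the largest of the $t_i$, and let $e\in\widehat\Ext{}^{0,t_1}(M)$ be the corresponding primitive. The differentials on multiples of $e$ land in internal degrees greater than $t_1$, where the groups are torsion by Lemma \ref{lem:weights}. Only finitely many of these differentials can be non-zero. So some $p^ae$ is realized by a map $\Sigma^{t_1}\unit\to X$, which is injective on Morava modules. Its cofiber $X'$ has rank $r-1$. Choose $Z'\to X'$ by induction and let $Z=Z'\times_{X'}X$. Then $Z$ is an extension of $Z'$ by $\Sigma^{t_1}\unit$, and $Z\to X$ has the same cofiber as $Z'\to X'$.

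For (2), the cofiber $C$ of $Z\to X$ is dualizable and is a retract of $C\wedge S^0/p^a$ for some $a$. When $k=1$, Heard's description of the compact objects \cite[Section 3.1]{Hea23} shows that $C$ lies in $\Thick(L_nS^0/p)\subseteq\Thick(\unit)$. Hence $X\in\Thick(\unit)$.
\end{proof}

\subsection{Large primes}
In this subsection $2p-2>n^2+n$, so that also $p>n+1$.

\begin{defn}\label{defn:sparse}
An object $M\in\cM_k$ is \emph{sparse} if it is concentrated in even degrees and each $a$ in the central subgroup $\mu_{p-1}\subset\bG_n$ acts on $M_{2d}$ by $a^d$.
\end{defn}

Sparse objects are closed under subquotients, extensions and internal $\Hom$. The object $\Sigma^tE_*/I_h$ is sparse if and only if $2p-2$ divides $t$. By \cite[Section 4.4]{Hea23}, $\widehat\Ext{}^{s,t}(E_*)$ vanishes unless $s\le n^2+n$ and $2p-2$ divides $t$. The long exact sequences extend this first to $E_*/I_h$ and then, by Theorem \ref{thm:main}, to every sparse $M$. So \eqref{eq:ss} has no differentials when $M$ is sparse.

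\begin{proof}[Proof of Theorem \ref{thm:spectra}(3)]
We begin with finite generation. We use two results: each $\pi_iL_{K(h)}S^0$ is a finitely generated $\bZ_p$-module \cite{Ope26b}; and if $1\le t<h$ and $p>h+1$, then $L_{K(t)}L_{K(h)}S^0$ is a finite wedge of suspensions of $L_{K(t)}S^0$ \cite[Theorem 1.1(b)]{Ope26c}. With the chromatic fracture squares, the second shows that $\unit$ lies in the thick subcategory generated by the $L_{K(h)}S^0$ for $k\le h\le n$. The first then shows that each $\pi_i\unit$ is finitely generated. Since \eqref{eq:ss} collapses for $\unit$, each $\widehat\Ext{}^{s,t}(E_*)$ is finitely generated. By Theorem \ref{thm:main} and the long exact sequences, so is $\widehat\Ext{}^{s,t}(M)$ for every $M\in\cM_k$. The vanishing line in \eqref{eq:ss} gives the claim for $X$.

Now suppose that the Morava module $M$ of $X$ is sparse. Choose a surjection $\Phi P\to M$ with $P$ finite free. The comodule $P$ splits according to degree modulo $2p-2$, so we may take it to be concentrated in degrees divisible by $2p-2$. It is an iterated extension of suspensions of $BP_*$. Each extension class lies on the $1$-line of a spectral sequence \eqref{eq:ss} with no differentials, so by attaching cells we obtain $Z\in\Thick(\unit)$ with Morava module $\Phi P$. The spectral sequence for $F(Z,X)$ has no differentials either, so the surjection is realized by a map $Z\to X$. Its fiber $X_1$ is dualizable, with sparse Morava module.

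Repeating this, we obtain maps
\[
X\longrightarrow\Sigma X_1\longrightarrow\Sigma^2X_2\longrightarrow\cdots
\]
that are zero on Morava modules and whose fibers lie in $\Thick(\unit)$. Since $E_*$ has global dimension $n$, a composite of $n+1$ of them is null after applying $E\htimes(-)$. By descendability, a long enough composite of maps with that property is null \cite[Section 3]{Mat16}. So $X\to\Sigma^aX_a$ is null for some $a$. Then $X$ is a retract of the fiber of this map, which lies in $\Thick(\unit)$.
\end{proof}

\section{The Picard group and Brown--Comenetz duality}\label{sec:pic}

\begin{proof}[Proof of Theorem \ref{thm:pic}]
The Morava module of an invertible object is free of rank one \cite[Section 6.2]{Hea23}, so (1) follows from Corollary \ref{cor:rational}.

For (2), let $k=1$. The functor $L_{1,n}$ is $p$-completion on $E(n)$-local spectra. By Lemma \ref{lem:weights} and Theorem \ref{thm:main}(2), $\pi_i\unit\otimes\bQ$ vanishes for $i>0$ and is $\bQ_p$ for $i=0$.

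Let $X\in\Pic_{1,n}$. By (1) and the proof of Theorem \ref{thm:spectra}(1), there is a map $\Sigma^t\unit\to X$ whose cofiber $C$ is killed by a power of $p$. As in the proof of Theorem \ref{thm:spectra}(2), $C$ lies in $\Thick(L_nS^0/p)$. The cofiber of $L_nS^0\to\unit$ is rational, so the boundary map $C\to\Sigma^{t+1}\unit$ lifts to $\Sigma^{t+1}L_nS^0$. The fiber $Y$ of this lift is a dualizable $E(n)$-local spectrum with $Y^\wedge_p\simeq X$ and $L_0Y\simeq L_0S^t$. Its evaluation map is an equivalence both rationally and after $p$-completion, so $Y$ is invertible. This proves surjectivity.

Conversely, let $Y\in\Pic_{0,n}$ and suppose that $g\colon\unit\to Y^\wedge_p$ is an equivalence. We have $L_0Y\simeq L_0S^t$ for some $t$, and $L_0(Y^\wedge_p)\simeq L_0\unit\wedge L_0Y$. Comparing the top non-zero homotopy groups shows that $t=0$. The image of $\pi_0L_0Y=\bQ$ in $\pi_0L_0(Y^\wedge_p)=\bQ_p\cdot g$ is a rational line. After multiplying $g$ by a $p$-adic unit, we may assume that $g$ lies on this line. By the arithmetic square, $g$ then lifts to a map $L_nS^0\to Y$. This is an equivalence rationally and after $p$-completion, which proves injectivity.

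For (3), suppose that $I_{k,n}$ is dualizable. By \cite[Section 7]{Hea23} it is invertible, and its $K(n)$-localization is the Gross--Hopkins dual. The Morava module of the latter is $\Sigma^{n^2-n}E_*\langle\det\rangle$ \cite{HG94,Str00}. By (1), $E_0\langle\det\rangle$ is therefore equivariantly isomorphic to $E_{2d}$ for some $d$. A central element $a\in\bZ_p^\times$ acts on these by $a^n$ and $a^d$, so $d=n$. A generator $\omega$ of $\mathbb F_{p^n}^\times\subset\bG_n$ acts on their reductions modulo $I_n$ by $\omega^{(p^n-1)/(p-1)}$ and $\omega^n$. These differ, because $0<n<(p^n-1)/(p-1)\le p^n-1$. This is a contradiction.
\end{proof}

\begin{rem}
The last argument also shows that $E_*\langle\det\rangle\in\cM_n$ is not algebraic for $n\ge2$, since an algebraic object that is free of rank one is a suspension of $E_*$. So some hypothesis on $n-k$ is needed in Theorem \ref{thm:main}. The hypothesis $k\le n-2$ is used in Step 1 of Proposition \ref{prop:sections}. When $k=n-1$, the module $H^1(D)$ need not be bounded below.
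\end{rem}

\begin{quest}
Is every object of $\cM_{n-1}$ algebraic?
\end{quest}

\end{document}
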